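\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainA}{Theorem \ref{main}}
\newtheorem*{MainB}{Theorem \ref{disjoint}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\sSL}{\mathsf{SL}}
\newcommand{\sPSL}{\mathsf{PSL}}
\newcommand{\sGL}{\mathsf{GL}}
\newcommand{\sSp}{\mathsf{Sp}}
\newcommand{\sSO}{\mathsf{SO}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sm}{\mathsf m}
\newcommand{\Rr}{\mathcal R}
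\newcommand{\Qq}{\mathcal Q}
\newcommand{\Tt}{\mathcal T}
\newcommand{\p}{\partial}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\title[Global rigidity of cyclic surfaces in every rank]{Global rigidity of cyclic surfaces in every rank:\\ punctured surfaces and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma$ be a lattice in $\sPSL(2,\R)$ and let $n\geq3$. A point of the Teichm\"uller space of $\Gamma$ and a bounded holomorphic $n$-differential define a cyclic Higgs bundle, and hence a representation $\Gamma\to\sPSL(n,\R)$ with an equivariant minimal surface. We prove that the representation determines both the conformal structure and the differential whenever $\Gamma$ has a cusp, or a cone point of order at least $n$, or, for $n$ even, a cone point of even order. For every $\Gamma$, including closed surface groups, we prove that two cyclic minimal surfaces with the same holonomy are equal or disjoint. The main tool is a two-point maximum principle for a chain of minors.
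\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

To describe a surface group representation by a Higgs bundle one must first choose a conformal structure. Labourie proposed to let the representation make this choice, by asking that its equivariant harmonic map be a minimal surface. He showed that such a conformal structure exists for Hitchin and maximal representations, and conjectured uniqueness for Hitchin representations \cite{Lab08}. In rank two, uniqueness holds for the Hitchin components \cite{Lab17}, for the Gothen components of $\sSp(4,\R)$ \cite{Col}, and for the other maximal components \cite{AC,CTT}. In higher rank it fails, by work of Markovi\'c \cite{Mar} and Sagman--Smillie \cite{SS}.

What makes rank two special is that the minimal surfaces which occur are \emph{cyclic}: their Higgs bundles are fixed by a root of unity of order at least three. Cyclic surfaces exist in every rank, and it is natural to ask whether uniqueness survives for them. Labourie \cite{Lab17} and Collier \cite{Col} proved that they are infinitesimally rigid, and this has been extended to many other families \cite{Nie,CTW,LZ,BDL}. In rank two, infinitesimal rigidity implies uniqueness by Morse theory, because every critical point of the energy on Teichm\"uller space is cyclic. That argument is not available in higher rank. In this paper we compare two cyclic surfaces directly.

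Let $\Gamma\subset\sPSL(2,\R)$ be a lattice, with Teichm\"uller space $\Tt(\Gamma)$. Let $\Qq_n(\Gamma)\to\Tt(\Gamma)$ be the vector bundle of holomorphic $n$-differentials which are bounded in the hyperbolic metric. For a punctured surface, these are the differentials with poles of order at most $n-1$. Each point of $\Qq_n(\Gamma)$ defines a cyclic Higgs bundle in the Hitchin section, and solving Hitchin's equations gives a map
\[\hol:\Qq_n(\Gamma)\longrightarrow \mathrm{Hom}(\Gamma,\sPSL(n,\R))/\sPSL(n,\R).\]
For closed surfaces, Labourie's rigidity theorem says that $\hol$ is an immersion.

\begin{MainA}
Let $n\geq3$ and let $\Gamma\subset\sPSL(2,\R)$ be a lattice. The map $\hol$ is injective in each of the following cases:
\begin{enumerate}
\item $\Gamma$ contains a parabolic element;
\item $\Gamma$ contains an elliptic element of order at least $n$;
\item $n$ is even and $\Gamma$ contains an element of order two.
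\end{enumerate}
\end{MainA}

In particular, for a hyperbolic surface of any genus with at least one puncture, and in every rank, the cyclic locus of the character variety is a vector bundle over Teichm\"uller space in a mapping class group invariant way (Corollary \ref{param}). There is no restriction on the size of the differential. For $n=3$, case (1) goes back to the work of Benoist--Hulin on affine spheres \cite{BH}. For $n\geq5$, the rigidity statements for these surfaces in the works cited above are infinitesimal.

The second theorem needs no hypothesis on the lattice.

\begin{MainB}
Let $n\geq3$ and let $\Gamma\subset\sPSL(2,\R)$ be any lattice. If two distinct points of $\Qq_n(\Gamma)$ have the same holonomy $\rho$, then their $\rho$-equivariant minimal surfaces in $\sSL(n,\R)/\sSO(n)$ are disjoint.
\end{MainB}

\begin{Remark}
We do not prove that $\hol$ is injective for closed surface groups; for them we obtain only Theorem \ref{disjoint} and Corollary \ref{genus2}. Example \ref{flat} shows why the method stops there. Also, our uniqueness is among cyclic surfaces, not among all minimal surfaces.
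\end{Remark}

We now describe the proof. A cyclic surface has a moving frame $F$ which splits $\R^n$ into planes, together with one line if $n$ is odd. Given two such frames, consider the matrix $F'(y)^{-1}F(x)$ and its leading principal minors $\sm_r(x,y)$ of sizes $r=n-2,n-4,\dots$. These are functions on the product of the two surfaces, so no identification of the conformal structures is needed. The argument has three steps.
\begin{itemize}
\item If the holonomies agree, then all $\sm_r$ are positive. This is a count of zeros of pseudo-analytic functions.
\item If all $\sm_r$ are positive, then all $\sm_r\geq1$, and equality at a single point forces the surfaces to coincide (Theorem \ref{contact}). The reason is that, at a minimum of $\sm_r$, the sequence $\log\sm_k$ is concave at $k=r$.
\item A cone point as in (2) or (3) is a point of equality. In a cusp, two surfaces with the same holonomy approach each other faster than the differential inequality for the minors allows, unless equality occurs.
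\end{itemize}
The use of a two-point maximum principle comes from the uniqueness theorem for maximal surfaces of Collier--Tholozan--Toulisse \cite{CTT}; their function is essentially $\sm_1$. Our way of coupling the minors is modeled on the maximum principle for Toda systems of Dai--Li \cite{DL}. The first step is in the spirit of the Rad\'o--Kneser--Choquet theorem, and the cusp argument is in the spirit of the boundary Schwarz lemma of Burns--Krantz \cite{BK}.

\smallskip
\textbf{Organization of the paper:} Section \ref{secHiggs} recalls cyclic Higgs bundles, states the two theorems and derives their consequences. Section \ref{secflags} studies flags which are transverse to a cyclic surface, and Section \ref{secpairs} proves the maximum principle. In Section \ref{secpos} we show that it applies to cyclic surfaces with the same holonomy. The proofs of the two theorems are completed in Section \ref{secproof}.

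\section{Cyclic Higgs bundles and harmonic maps}\label{secHiggs}

Fix $n\geq3$. Let $\HH=\{z=s+it\ |\ t>0\}$ be the hyperbolic plane, with Laplacian $\Delta=4t^2\p_z\p_{\bar z}$. Let $e_j$, for $j=-\frac{n-1}2,\dots,\frac{n-1}2$, be an orthonormal basis of $\C^n$, and let $V\cong\R^n$ be the Euclidean space fixed by the conjugation $\bar e_j=e_{-j}$. Let $\sT\subset\sSO(V)$ be the torus of maps $e_j\mapsto e^{i\theta_j}e_j$ with $\theta_{-j}=-\theta_j$.

\subsection{The Toda equations}
A holomorphic differential $q=q(z)dz^n$ on $\HH$ is \emph{bounded} if $t^n|q(z)|$ is bounded. Its cyclic Higgs bundle \cite{Hit,Bar} is $\bigoplus_jK^{-j}$, with Higgs field $\phi$ mapping $K^{-j}$ to $K^{-j-1}\otimes K$ by $1$, and the last summand to the first by $q$. Given a diagonal metric, let $a_{2j+1}|dz|$ be the norm of the map $K^{-j}\to K^{-j-1}\otimes K$. Hitchin's equations are
\begin{equation}\label{toda}
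\p_z\p_{\bar z}\log a_r^2=2a_r^2-|a_{r-2}|^2-|a_{r+2}|^2\quad(|r|<n),\qquad a_{\pm n}=q(z)\prod_{|r|<n}a_r^{-1}.
\end{equation}
Here and below, $r$ always has the parity of $n$. Set $c_r=(n^2-r^2)/4$ and $u_r=\log(4t^2a_r^2/c_r)$. Then \eqref{toda} becomes
\begin{equation}\label{todau}
\Delta u_r=2c_re^{u_r}-c_{r-2}e^{u_{r-2}}-c_{r+2}e^{u_{r+2}}-2-b_r,
\end{equation}
where $b_r=4t^2|a_n|^2$ if $|r|=n-2$ and $b_r=0$ otherwise.

\begin{Theorem}[Li--Mochizuki \cite{LM}]\label{LMthm}
If $q$ is bounded, then \eqref{todau} has a unique bounded solution $u$. It satisfies $u_{-r}=u_r$.
\end{Theorem}

The solution is real analytic. In the unit frame along the sections $dz^{-j}$, the associated flat connection is $d+A$, where
\begin{equation}\label{conn}
Ae_j=i\theta_j\,e_j+a_{2j+1}\,dz\;e_{j+1}+\bar a_{2j-1}\,d\bar z\;e_{j-1}.
\end{equation}
The subscripts of $e$ are read modulo $n$, and the $\theta_j=-\theta_{-j}$ are real $1$-forms. The form $A$ preserves $V$. A \emph{frame} of $q$ is a map $F:\HH\to\sSL(V)$ with $F^{-1}dF=A$. Its projection
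\[f:\HH\longrightarrow\sSL(V)/\sSO(V)\]
is the harmonic map of $q$. It is a minimal immersion, since $\tr\phi^2=0$ and $\phi$ has no zeros. Since $\tr\phi^n=nq$, the map $f$ determines $q$.

\begin{Example}\label{fuchs}
If $q=0$, then $u=0$ and $A$ is
\[A_0=\frac{N\,ds+H\,dt}{t},\qquad [H,N]=N,\]
where $N$ is a principal nilpotent and $H$ is symmetric. The frame $F_0=e^{sN}t^H$ is the image of the upper triangular group under the irreducible representation of $\sSL(2,\R)$. By the Cartan decomposition of $\sSL(2,\R)$, each matrix $F_0(y)^{-1}F_0(x)$ is symmetric and positive definite up to multiplication on both sides by elements of $\sT$.
\end{Example}

\subsection{The holonomy map}
For a local biholomorphism $m$ of $\HH$, define $\tau_m:\HH\to\sT$ by $\tau_me_j=(m'/|m'|)^je_j$. When $n$ is even this is defined up to sign. If $m\in\sPSL(2,\R)$ and $F$ is a frame of $q$, then $(F\circ m)\tau_m$ is a frame of $m^*q$.

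Let $\Gamma\subset\sPSL(2,\R)$ be a lattice. A point of $\Qq_n(\Gamma)$ is a pair $(\iota,q)$, taken up to the action of $\sPSL(2,\R)$. Here $\iota:\Gamma\to\sPSL(2,\R)$ is an embedding induced by an orientation preserving quasiconformal map of $\HH$, and $q$ is a bounded $\iota(\Gamma)$-invariant $n$-differential. Given a frame $F$ of $q$, the formula
\begin{equation}\label{equiv}
(F\circ\iota(\gamma))\,\tau_{\iota(\gamma)}=\rho(\gamma)F
\end{equation}
defines the \emph{holonomy} $\rho:\Gamma\to\sPSL(V)$ of $(\iota,q,F)$. Its conjugacy class is $\hol(\iota,q)$. If $\Gamma$ is cocompact, then $\rho$ is a Hitchin representation. It is therefore discrete, faithful and strongly irreducible, and elements of infinite order have simple real spectrum \cite{Lab06,ALS}. In particular its commutant consists of scalars, and its centralizer in $\sPSL(V)$ is trivial.

\begin{Theorem}\label{main}
The map $\hol$ is injective on $\Qq_n(\Gamma)$ in each of the following cases:
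\begin{enumerate}
\item $\Gamma$ contains a parabolic element;
\item $\Gamma$ contains an elliptic element of order at least $n$;
\item $n$ is even and $\Gamma$ contains an element of order two.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{disjoint}
Let $\Gamma$ be any lattice, and suppose that $(\iota,q,F)$ and $(\iota',q',F')$ have the same holonomy. If the images of their harmonic maps meet, then $(\iota,q)=(\iota',q')$ in $\Qq_n(\Gamma)$.
\end{Theorem}

\subsection{Parameterization of the cyclic locus}
The map $\hol$ commutes with the action of the mapping class group, so Theorem \ref{main} has the following immediate consequence.

\begin{Corollary}\label{param}
In the cases of Theorem \ref{main}, $\hol$ is a mapping class group equivariant bijection from the holomorphic vector bundle $\Qq_n(\Gamma)\to\Tt(\Gamma)$ onto the cyclic locus $\hol(\Qq_n(\Gamma))$. The stabilizer of $\hol(\iota,q)$ is the stabilizer of $(\iota,q)$, and in particular is finite.
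\end{Corollary}

\begin{Corollary}\label{genus2}
Let $\Gamma$ be a closed surface group of genus two and let $n$ be even. A Hitchin representation whose conjugacy class is fixed by the hyperelliptic involution is the holonomy of at most one point of $\Qq_n(\Gamma)$.
\end{Corollary}

\begin{proof}
The hyperelliptic involution is holomorphic for every conformal structure. For a fixed conformal structure the map $q\mapsto\hol(\iota,q)$ is injective \cite{Hit}, so every $q$ with the given holonomy is invariant. Thus $(\iota,q)$ comes from $\Qq_n(\widehat\Gamma)$, where $\widehat\Gamma\supset\Gamma$ is the group of the sphere with six cone points of order two. The centralizer of $\rho$ is trivial, so $\rho$ has at most one extension to $\widehat\Gamma$. Now apply case (3) of Theorem \ref{main}.
\end{proof}

The rest of the paper proves Theorems \ref{main} and \ref{disjoint}.

\section{Cyclic surfaces and flags}\label{secflags}

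Let $\Rr=\{r\ |\ 0<r<n,\ r\equiv n \bmod 2\}$. For $r\in\Rr\cup\{n\}$, write $p=\frac{r-1}2$ and set
\[V_r=V\cap\mathrm{span}\{e_j\ |\ |j|\leq p\},\qquad P_r=V\cap\mathrm{span}\{e_p,e_{-p}\}.\]
Put $V_r=0$ for $r\leq0$. Then $\dim V_r=r$ and $V_r=V_{r-2}\oplus P_r$. Each $P_r$ is a plane, except that $P_1$ is a line. Block matrices refer to $V=\bigoplus P_r$, ordered by increasing $r$.

\subsection{Cyclic frames}
We need a class of frames which is closed under limits and duality.

\begin{Definition}
A \emph{cyclic frame} is a smooth map $F:\HH\to\sGL(V)$ with $|\det F|=1$ such that $A=F^{-1}dF$ has the form \eqref{conn}, where $a_{-r}=a_r$ for all $r$ and $a_r>0$ for $r\in\Rr$. The functions $a_n$ and, for $n$ even, $a_0$ may be complex and may vanish.
\end{Definition}

A cyclic frame modulo $\sT$ is a cyclic surface in the sense of \cite{Col}. The form $A$ is block tridiagonal. For $r\in\Rr$, its block $B_r:P_r\to P_{r+2}$, evaluated on a tangent vector $v$, is multiplication by the complex number $a_r\,dz(v)$. Since $n\geq 3$, the $(p+1,p)$ entry of $dA+A\wedge A=0$ reads
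\begin{equation}\label{holo}
\p_{\bar z}a_r=i\,a_r\,(\theta_p-\theta_{p+1})(\p_{\bar z}).
\end{equation}

Let $J$ act by $1,-1,1,\dots$ on the successive blocks. The \emph{dual} $F^\vee=(F^{T})^{-1}J$ is again a cyclic frame, with the same $a_r$ for $r\in\Rr$.

A \emph{renormalization of $F$ at $x$} is a cyclic frame $h\,(F\circ m)\,\tau_m$, where $m\in\sPSL(2,\R)$ sends $i$ to $x$, and the constant $h$ makes the value at $i$ the identity. We call $F$ \emph{bounded} if every sequence of renormalizations has a subsequence converging to a cyclic frame, smoothly on compact sets. In that case the metrics $a_r^2|dz|^2$, $r\in\Rr$, are complete, and $F^\vee$ is bounded. The frame of a bounded differential is bounded, by interior estimates for \eqref{todau}.

\subsection{Transverse flags}
By a \emph{flag} we mean an increasing family $\Lambda=(\Lambda_r)_{r\in\Rr}$ of subspaces of $V^*$ with $\dim\Lambda_r=r$; we put $\Lambda_r=0$ for $r\leq 0$. The flag is \emph{transverse to $F$ at $x$ at level $r$} if the restriction $\Lambda_r\to(F(x)V_r)^*$ is an isomorphism. It is \emph{transverse to $F$} if this holds for all $x\in\HH$ and all $r\in\Rr$.

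Suppose that $\Lambda$ is transverse to $F$ everywhere at the levels below $r$. Let $\varepsilon(x)$ be the unique vector of $F(x)(e_p+V_{r-2}\otimes\C)$ annihilated by $\Lambda_{r-2}$. For $\ell\in\Lambda_r\setminus\Lambda_{r-2}$, define
\[\sigma_\ell=\ell(\varepsilon):\HH\to\C.\]
Transversality at level $r$ fails at $x$ exactly when $\sigma_\ell(x)=0$ for some such $\ell$.

\begin{Lemma}\label{zeros}
No $\sigma_\ell$ vanishes identically. If $r\geq2$, the zeros of $\sigma_\ell$ are isolated and have positive index. If $r=1$, then $\sigma_\ell$ is real and $\p_z\p_{\bar z}\sigma_\ell=a_1^2\sigma_\ell$.
\end{Lemma}

\begin{proof}
Suppose $\sigma_\ell\equiv0$. Then there is a smooth map $\ell_0:\HH\to\Lambda_{r-2}$ such that $\ell-\ell_0(x)$ annihilates $F(x)V_r$. Since $AV_{r-2}\subset V_r$, differentiating shows that $d\ell_0$ annihilates $FV_{r-2}$. Hence $\ell_0$ is constant. Differentiating repeatedly, and using $a_k>0$ for $k\in\Rr$, we find that $\ell-\ell_0$ annihilates $FV_{r+2},\dots,FV_n=V$. This is a contradiction.

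If $r\geq2$, then by \eqref{conn} the vector $\p_{\bar z}\varepsilon$ lies in $FV_r\otimes\C$. It is annihilated by $\Lambda_{r-2}$, so it is a combination of $\varepsilon$ and $\bar\varepsilon$. Thus $\p_{\bar z}\sigma_\ell=\alpha\sigma_\ell+\beta\bar\sigma_\ell$ for smooth functions $\alpha,\beta$. By the similarity principle \cite{Vek}, $\sigma_\ell$ is locally the product of a holomorphic function and a nowhere zero continuous function. If $r=1$, then $\varepsilon=Fe_0$, and the equation follows from \eqref{conn} and \eqref{holo}.
\end{proof}

This gives an analogue of Hurwitz's theorem.

\begin{Lemma}\label{hurwitz}
Let $F_k\to F$ be cyclic frames converging on compact sets, and let $\Lambda^k\to\Lambda$ be flags. If $\Lambda^k$ is transverse to $F_k$ for every $k$, then $\Lambda$ is transverse to $F$.
\end{Lemma}

\begin{proof}
We use induction on the level $r$. Each $\sigma_\ell$ is a locally uniform limit of nowhere zero functions. If $r\geq2$, it therefore has no isolated zero of positive index. If $r=1$, it does not change sign, so it has no zero by the strong maximum principle.
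\end{proof}

\subsection{Transition matrices}
For $g\in\sGL(V)$, let $\sm_r(g)$ be the determinant of the compression of $g$ to $V_r$. If these minors are nonzero, there is a unique factorization
\[g=LDU,\]
with $L$ and $U$ block lower and upper unipotent, and $D=\bigoplus D_r$ block diagonal. We have $\det D_r=\sm_r/\sm_{r-2}$ for $r\geq2$, where $\sm_0=1$, and $D_1=\sm_1$.

\begin{Definition}
The \emph{transition matrix} of a pair $(F,F')$ of cyclic frames is $g(x,y)=F'(y)^{-1}F(x)$. Write $\sm_r(x,y)=\sm_r(g(x,y))$. The pair is \emph{positive} if $\det g=1$ and $\sm_r>0$ on $\HH\times\HH$ for all $r\in\Rr$.
\end{Definition}

The minors do not change when either frame is multiplied on the right by a $\sT$-valued function. With $A$ and $A'$ pulled back from the two factors, we have
\begin{equation}\label{dg}
dg=gA-A'g.
\end{equation}
Where $g=LDU$, this is equivalent to
\begin{equation}\label{dLDU}
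L^{-1}dL+dD\,D^{-1}+D\,dU\,U^{-1}D^{-1}=DUAU^{-1}D^{-1}-L^{-1}A'L.
\end{equation}
The dual pair $(F'^\vee,F^\vee)$ has transition matrix $Jg^TJ$, which has the same minors. Thus duality exchanges $x$ with $y$, and $L$ with $U$.

Define a flag by $\Lambda^{F'}_r(y)=\Ann(F'(y)V_r^\perp)$. It is transverse to $F$ at $x$ at level $r$ exactly when $\sm_r(x,y)\neq0$.

\begin{Lemma}\label{uniform}
Let $F$ and $F'$ be bounded cyclic frames.
\begin{enumerate}
\item The factor $U(x,y)$ is bounded, uniformly over all $x$ and all $y$ for which $\Lambda^{F'}(y)$ is transverse to $F$.
\item If no $\sm_r$ has a zero, there is $c>0$ such that $|\sm_r|\geq c\,\|\wedge^rg\|$ on $\HH\times\HH$ for all $r\in\Rr$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The matrix $U(x,y)$ is the coordinate of the flag $F(x)^*\Lambda^{F'}(y)$ in the open cell of flags transverse to $(V_r)$. Suppose $U(x_k,y_k)\to\infty$. Renormalize $F$ at $x_k$ and pass to a subsequence. The flags converge to a flag outside the cell, that is, to a flag which is not transverse at $i$ to the limit frame. This contradicts Lemma \ref{hurwitz}.

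(2) By (1) and duality, $U$ and $L$ are bounded. Fix $(x,y)$ and $r\in\Rr$, and renormalize $F$ at $x$. Keep $y$ fixed and set $Z=L_{r+2,r}$. The diagonal and subdiagonal blocks of \eqref{dLDU} show that $D^{-1}dD$ is bounded near $x$, and that
\[dZ=D_{r+2}B_rD_r^{-1}.\]
Let $\nu=\|D_{r+2}\|\,\|D_r^{-1}\|$ at $(x,y)$. Rotating a tangent vector $v$ rotates $B_r(v)$, so there is a unit speed geodesic from $x$ along which $\|Z'(0)\|\geq c\nu$. Along it, $\|Z''\|\leq C\nu$ for unit time. The constants do not depend on $(x,y)$. Since $Z$ is bounded, Taylor's formula gives a uniform bound on $\nu$.

Hence each singular value of a block of $D$ is at most a constant times each singular value of any earlier block. So $\|\wedge^rD\|\leq C|\sm_r|$, and the same holds for $g=LDU$.
\end{proof}

\section{Pairs of cyclic surfaces}\label{secpairs}

Let $(F,F')$ be a positive pair, and use coordinates $z$ and $w$ on the two factors. Set $\lambda_r=\log\sm_r$. Given any family $(\lambda_r)_{r\in\Rr}$, we extend it by
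\[\lambda_n=0,\qquad\lambda_0=0\ \ (n\text{ even}),\qquad\lambda_{-1}=-\lambda_1\ \ (n\text{ odd}),\]
and we write $(\sC\lambda)_r=2\lambda_r-\lambda_{r-2}-\lambda_{r+2}$ for $r\in\Rr$.

\subsection{The Levi form of a minor}
In this subsection $U_{j,k}$, $L_{j,k}$ and $D_{j,k}$ denote matrix entries in the basis $(e_j)$. For $r=2p+1\in\Rr$, define
\[\kappa_r=(D^{-1})_{p,p}\,D_{p+1,p+1}.\]
A real endomorphism $M$ of a plane $P_r$ has $\det M=|M_{p,p}|^2-|M_{-p,p}|^2$. Therefore
\begin{equation}\label{kappa}
|\kappa_r|^2\geq e^{-(\sC\lambda)_r},
\end{equation}
with equality if and only if $D_r$ and $D_{r+2}$ are diagonal in the basis $(e_j)$. For $r=1$ this uses $|(D^{-1})_{0,0}|^2=e^{-2\lambda_1}$, which is the reason for our convention on $\lambda_{-1}$.

\begin{Lemma}\label{levi}
Let $r=2p+1\in\Rr$, and write $\lambda=\lambda_r$, $a=a_r(z)$ and $a'=a'_r(w)$. Then
\begin{align*}
\lambda_z&=a\,U_{p,p+1},&\lambda_{z\bar z}&=a^2\left(1-|U_{p,-p-1}|^2\right),&\lambda_{z\bar w}&=-aa'\kappa_r,\\
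\lambda_w&=-a'L_{-p-1,-p},&\lambda_{w\bar w}&=a'^2\left(1-|L_{-p-1,p}|^2\right),&\lambda_{zw}&=-aa'(D^{-1})_{p,-p}\,D_{-p-1,p+1}.
\end{align*}
\end{Lemma}

\begin{proof}
With respect to $V=V_r\oplus V_r^\perp$, write
\[g=\begin{pmatrix}G_1&G_2\\G_3&G_4\end{pmatrix},\qquad A=\begin{pmatrix}A_1&A_2\\A_3&A_4\end{pmatrix},\]
and similarly for $A'$. Set $R=G_1^{-1}G_2$, $R'=G_3G_1^{-1}$ and $S=G_4-G_3G_1^{-1}G_2$. The $P_{r+2}\to P_r$ block of $R$ is that of $U$, and the $P_r\to P_{r+2}$ block of $R'$ is that of $L$. The last diagonal block of $G_1^{-1}$ is $D_r^{-1}$, and the first diagonal block of $S$ is $D_{r+2}$. Since $A_1$ and $A_1'$ are traceless, \eqref{dg} gives
\begin{align*}
d\lambda&=\tr(RA_3)-\tr(A_2'R'),\\
dR&=A_2+RA_4-A_1R-RA_3R-G_1^{-1}A_2'S.
\end{align*}
In terms of elementary matrices,
\[A_3=a\,(E_{p+1,p}\,dz+E_{-p-1,-p}\,d\bar z),\qquad A_2=a\,(E_{-p,-p-1}\,dz+E_{p,p+1}\,d\bar z).\]
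This gives $\lambda_z=aR_{p,p+1}$ and the formula for $\lambda_w$. The last term of $dR$ gives $\lambda_{z\bar w}$ and $\lambda_{zw}$. The other terms give
\[\p_{\bar z}R_{p,p+1}=a+i(\theta_{p+1}-\theta_p)(\p_{\bar z})\,R_{p,p+1}-a\,R_{p,-p-1}R_{-p,p+1}.\]
In $\p_{\bar z}(aR_{p,p+1})$ the terms containing $\theta$ cancel by \eqref{holo}. Since $R$ is real, $R_{-p,p+1}=\overline{R_{p,-p-1}}$. This proves the formula for $\lambda_{z\bar z}$, and the one for $\lambda_{w\bar w}$ follows by duality.
\end{proof}

\begin{Lemma}\label{basic}
Let $\psi(z)$ be a smooth function. At a local minimum of $\lambda_r(z,w)-\psi(z)$,
\[\psi_{z\bar z}\leq a_r^2\left(1-|\kappa_r|^2\right)\leq a_r^2\,(\sC\lambda)_r.\]
The same holds with the roles of the two factors exchanged.
\end{Lemma}

\begin{proof}
The Levi form of $\lambda_r-\psi$ is nonnegative at the minimum. In the notation of Lemma \ref{levi}, this gives
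\[(\lambda_{z\bar z}-\psi_{z\bar z})\,\lambda_{w\bar w}\geq a^2a'^2|\kappa_r|^2>0,\]
and both factors on the left are positive. Since $\lambda_{z\bar z}\leq a^2$ and $\lambda_{w\bar w}\leq a'^2$, the first inequality follows. The second follows from \eqref{kappa} and $1-e^{-x}\leq x$.
\end{proof}

\subsection{The maximum principle}

\begin{Theorem}\label{contact}
Let $(F,F')$ be a positive pair of bounded cyclic frames. Then $\sm_r\geq1$ on $\HH\times\HH$ for all $r\in\Rr$.

Suppose also that $F$ and $F'$ are real analytic, and that some $\sm_r$, $r\in\Rr$, takes the value $1$. Then there is $\varphi\in\sPSL(2,\R)$ such that $g(x,\varphi(x))$ is orthogonal for all $x\in\HH$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the inequality.} Let $\mu_r=\inf\lambda_r$. By Lemma \ref{uniform}, $\mu_r$ is finite, and $\wedge^rg$ is bounded along a minimizing sequence $(x_k,y_k)$. Since $\det g=1$, the matrices $g(x_k,y_k)$ are bounded too. Renormalize $F$ at $x_k$ and $F'$ at $y_k$. Along a subsequence, the transition matrices in the new coordinates converge to the transition matrix of a positive pair. For this pair $\lambda_l\geq\mu_l$ for all $l\in\Rr$, and $\lambda_r$ attains the value $\mu_r$. Lemma \ref{basic} with $\psi=0$ now gives
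\[(\sC\mu)_r\geq0\qquad(r\in\Rr).\]
Suppose $\min\mu_r<0$, and let $r$ be the largest index at which this minimum occurs. If $r\geq2$, then $\mu_{r+2}>\mu_r$ and $\mu_{r-2}\geq\mu_r$, so $(\sC\mu)_r<0$. If $r=1$, then $(\sC\mu)_1=3\mu_1-\mu_3<0$. Hence all $\mu_r\geq0$.

\smallskip
\emph{Step 2: the Hessian at a zero.} Suppose $\lambda_r=0$ at some point. This point is a minimum, so Lemma \ref{basic} and \eqref{kappa} give
\[1\geq|\kappa_r|^2\geq e^{\lambda_{r-2}+\lambda_{r+2}}\geq1.\]
Thus $\lambda_{r\pm2}=0$. By induction all the $\lambda_r$ vanish at this point, and equality holds in \eqref{kappa} for every $r$. Hence $D\in\sT$.

By Lemma \ref{levi}, the vanishing of $d\lambda_r$ gives $U_{p,p+1}=L_{-p-1,-p}=0$. Since $|\kappa_r|=1$, nonnegativity of the Levi form gives $U_{p,-p-1}=L_{-p-1,p}=0$. As $L$ and $U$ are real, their blocks adjacent to the diagonal vanish. The Levi form of $\lambda_r$ is now
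\[|a_r\kappa_r\,dz-a'_r\,dw|^2.\]
Let $\mathfrak n$ be its kernel, a complex line transverse to both factors. The real Hessian of $\lambda_r$ is nonnegative and has zero trace on $\mathfrak n$, so $\mathfrak n$ lies in its kernel. Then $\mathfrak n$ lies in the kernel of the $(2,0)$-part as well. Since $D\in\sT$ we have $(\lambda_r)_{zw}=0$, and it follows that $(\lambda_r)_{zz}=(\lambda_r)_{ww}=0$. So the kernel of the real Hessian is exactly $\mathfrak n$.

\smallskip
\emph{Step 3: the zero set is a holomorphic graph.} Fix $r$. By Step 2 and the implicit function theorem, near a zero the function $\lambda_r(x,\cdot)$ has a nondegenerate local minimum $\varphi(x)$ which depends smoothly on $x$. Let $\psi(x)=\lambda_r(x,\varphi(x))\geq0$. Lemma \ref{basic} and Step 1 give $\psi_{z\bar z}\leq3a_r^2\psi$. By the strong maximum principle, $\psi$ vanishes on a small disc $\Omega$.

Step 2 therefore applies at every point of the graph of $\varphi|_\Omega$, and the graph is tangent to the kernel of each Hessian. So $\varphi$ is holomorphic and
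\begin{equation}\label{isom}
(a'_r\circ\varphi)\,\varphi'=\kappa_r\,a_r,\qquad\text{that is,}\qquad\varphi^*B'_r=D_{r+2}B_rD_r^{-1}\qquad(r\in\Rr).
\end{equation}

\smallskip
\emph{Step 4: the frames agree.} Restrict everything to the graph, and now number the blocks $1,2,3,\dots$. Suppose $L\not\equiv1$. Let $L^{(d)}$ be the first block subdiagonal of $L$ which is not identically zero. By Step 2, $d\geq2$. Consider the $(d-1)$-st block subdiagonal of \eqref{dLDU}. The left side contributes nothing. If $d=2$, the contributions of $B_r$ and $B'_r$ on the right cancel by \eqref{isom}. What remains, for any $d$, is
\[[C',L^{(d)}]=0,\]
where $C'$ is the block superdiagonal part of $\varphi^*A'$. In blocks, with $l=k+d-1$, this says
\[C'_{l,l+1}L_{l+1,k}=L_{l,k-1}C'_{k-1,k},\]
where the right side is zero for $k=1$. Since $l\geq2$, the block $C'_{l,l+1}$ is an isomorphism of planes on every nonzero tangent vector. Induction on $k$ gives $L^{(d)}=0$, a contradiction. So $L=1$, and by duality $U=1$. Thus $g(x,\varphi(x))\in\sT$ for $x\in\Omega$.

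By \eqref{isom}, $\varphi$ is a local isometry between the complete real analytic metrics $a_r^2|dz|^2$ and $a_r'^2|dw|^2$ on $\HH$. It extends to a global isometry \cite[Chapter VI, \S6]{KN}, which is holomorphic. By analyticity, $g(x,\varphi(x))$ is orthogonal for all $x$.
\end{proof}

\begin{Example}\label{flat}
The value $1$ need not be attained by a positive pair over $\C$. Take $a_r=1$ for all $r$ and $\theta_j=0$, so that $\phi$ is a cyclic permutation matrix and $F=\exp(z\phi+\bar z\phi^*)$. The minimal surface is a plane in a maximal flat. If $n\geq4$, translate it in that flat, orthogonally to itself, to get a second frame $F'$. The transition matrices are symmetric and positive definite, so all their minors are positive. The two surfaces are disjoint, and they are equivariant for the same representation of $\mathbb Z^2$. So some global information is needed to produce a point of contact. We will get it from a cusp or a cone point.
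\end{Example}

\section{Cyclic surfaces with the same holonomy}\label{secpos}

This section proves the following proposition.

\begin{Proposition}\label{positive}
Let $\Gamma$ be a lattice, and suppose that $(\iota,q,F)$ and $(\iota',q',F')$ have the same holonomy $\rho$. Then $(F,F')$ is a positive pair.
\end{Proposition}

\subsection{Compact quotients}
Suppose $\Gamma$ is cocompact. Passing to a subgroup of finite index, we may assume that it is torsion free. Let $\mathcal H\subset\mathrm{Hom}(\Gamma,\sPSL(V))$ be the component containing the holonomies. We use the following standard facts.
\begin{itemize}
\item The group $\sPSL(V)$ acts freely and properly on $\mathcal H$, with contractible quotient \cite{Hit}.
\item Each $\rho\in\mathcal H$ is Borel Anosov, and its limit maps $\xi^k_\rho:\p\Gamma\to\mathrm{Gr}_k(V)$ are jointly continuous in $\rho$ and the boundary point \cite{Lab06,GW}.
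\item The contraction is locally uniform in $\rho$ \cite{GW,BPS}. That is, suppose $\rho_k\to\rho$, $\gamma_k\to\eta$ and $\gamma_k^{-1}\to\eta^-$, and let $W_k$ be $r$-planes converging to a complement of $\xi_\rho^{n-r}(\eta^-)$. Then $\rho_k(\gamma_k)W_k\to\xi^r_\rho(\eta)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{positive} for cocompact $\Gamma$]
For $\epsilon\in[0,1]$, let $F_\epsilon$ be the frame of $\epsilon q$ with $F_\epsilon(i)=F(i)$. It depends continuously on $\epsilon$, and so does its holonomy.

\smallskip
\emph{Step 1. For each $\eta\in\p\Gamma$, the flag $(\Ann\xi^{n-r}(\eta))_r$ is transverse to $F$.} The set of $\epsilon$ for which this holds for $F_\epsilon$ is closed by Lemma \ref{hurwitz}. It is open because $(\HH\times\p\Gamma)/\Gamma$ is compact. It remains to treat $\epsilon=0$. There the stabilizer of $\eta$ in $\sPSL(2,\R)$ fixes the flag and is transitive on $\HH$. So at the first level $r$ where transversality fails, it fails everywhere. For $r=1$ this contradicts Lemma \ref{zeros}. For $r\geq2$, let $\ell_1,\ell_2$ span $\Lambda_r$ modulo $\Lambda_{r-2}$. Then $\sigma_{\ell_2}/\sigma_{\ell_1}$ is a smooth real function on some disc, and its level sets are discrete by Lemma \ref{zeros}. This is impossible.

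The same argument for the dual frames shows that $F(x)V_r^\perp$ is a complement of $\xi^r(\eta)$ for all $x$ and $\eta$.

\smallskip
\emph{Step 2. The pair $(F,F)$ is positive.} Write points tending to $\eta$ as $\iota(\gamma_k)x_k$, with $x_k$ in a compact set. Step 1 and the uniform contraction show that $x\mapsto F_\epsilon(x)V_r$ extends by $\xi^r$ to the closed disc $\overline\HH=\HH\cup\p\Gamma$, continuously in $(\epsilon,x)$. Fix $x_0$. By Step 1, the flag $\Lambda^{F_\epsilon}(x_0)$ is transverse to this extension along $\p\Gamma$. So the set of $\epsilon$ for which it is transverse to $F_\epsilon$ is open. This set is closed by Lemma \ref{hurwitz}, and contains $0$ by Example \ref{fuchs}. Thus the minors of $(F,F)$ have no zeros, and they equal $1$ on the diagonal.

\smallskip
\emph{Step 3. Framings at infinity.} For $r\in\Rr$, let $N_r=\xi^r/\xi^{r-2}$, a vector bundle over $\p\Gamma$. Represent an element of $N_r$ by a vector of $\xi^r\cap F(x_0)V_{r-2}^\perp$, apply $F(x_0)^{-1}$, and project to $P_r$. By Step 1 this is an isomorphism
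\[\nu^F_r:N_r\longrightarrow\p\Gamma\times P_r.\]
Its homotopy class does not depend on $x_0$. We claim that $\nu_r^F$ and $\nu_r^{F'}$ are homotopic.

The homotopy classes of isomorphisms $N_r\to\p\Gamma\times P_r$ form a covering space of $\mathcal H$. The group $\sPSL(V)$ acts on it, because $-1$ is homotopic to the identity on a plane. The covering therefore descends to the contractible quotient, and is trivial. Now join $(\iota,q,F)$ to $(\iota',q',F')$ by a path: scale $q$ to $0$, move $\iota$ to $\iota'$ and $F(i)$ to $F'(i)$, and scale up to $q'$. The holonomies form a loop in $\mathcal H$, and the classes of the framings form a lift of this loop. The claim follows.

\smallskip
\emph{Step 4. Counting zeros.} Fix $y$. We show by induction on $r$ that $\sm_r(\cdot,y)>0$. Assume this for the lower levels. The construction of Step 3, using $F'(y)$, then gives a continuous bundle map
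\[FV_r/FV_{r-2}\longrightarrow\overline\HH\times P_r.\]
Over $\p\Gamma$ it is $\nu_r^{F'}$. Over $\HH$, in the frame $F$, it is the block $D_r(x,y)$, which is defined as soon as the lower minors are nonzero. By Step 2, the same construction using $F(x_0)$ is an isomorphism over all of $\overline\HH$. It extends $\nu_r^F$ and is the identity at $x_0$. By Step 3, it follows that on every large circle $D_r(\cdot,y)$ is a loop in $\sGL(P_r)$ homotopic to the constant loop at the identity.

For the flag $\Lambda^{F'}(y)$, the functions $\sigma_\ell$ are the functions $\ell(D_re_p)$ with $0\neq\ell\in P_r^*$. If $r\geq2$, they have winding number zero on large circles, so they have no zeros by Lemma \ref{zeros}. Hence $D_r$ is invertible everywhere, and $\det D_r>0$. If $r=1$, then $D_1$ is positive on large circles, and so it is positive everywhere by Lemma \ref{zeros} and the maximum principle. Thus $\sm_r(\cdot,y)>0$.
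\end{proof}

\subsection{Cusps}
Now suppose that $\Gamma$ is not cocompact. We first approximate a single cyclic surface by cocompact ones.

\begin{Lemma}\label{filling}
Let $(\iota,q,F)$ have holonomy $\rho$. Then $(F,F)$ is a positive pair, and no nonelementary subgroup of $\Gamma$ has relatively compact image under $\rho$.
\end{Lemma}

\begin{proof}
Let $\Sigma=\HH/\iota(\Gamma)$. For large $k$, fill each puncture with a cone point of order $k$ to get a compact hyperbolic orbifold $\Sigma_k$. The poles of $q$ have order at most $n-1$, so $q$ is holomorphic on $\Sigma_k$ once $k\geq n$. The hyperbolic metrics of $\Sigma_k$ increase to that of $\Sigma$, smoothly on compact sets (see \cite{Hei}). In particular, the sup norms of $q$ on $\Sigma_k$ are bounded.

Consider \eqref{todau} on $\Sigma_k$, and note that $2c_r-c_{r-2}-c_{r+2}=2$. At the minimum of $u_r(x)$ over $r$ and $x$, the equation gives $u\geq0$. This bounds $b_r$, and then the equation at the maximum gives $u\leq C$, uniformly in $k$. By interior estimates and Theorem \ref{LMthm}, the solutions on $\Sigma_k$ converge to the solution on $\Sigma$.

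Lift $\Sigma\to\Sigma_k$ to local biholomorphisms $\pi_k:\HH\to\HH$ converging to the identity. They are equivariant for homomorphisms $\iota_k\to\iota$ whose images are cocompact lattices. For suitable frames $F_k$ of $(\Sigma_k,q)$, the cyclic frames $(F_k\circ\pi_k)\tau_{\pi_k}$ converge to $F$. Each pair $(F_k,F_k)$ is positive by the cocompact case, so $(F,F)$ is positive by Lemma \ref{hurwitz}.

We also have $\rho_k\circ\iota_k\to\rho$, where the holonomy $\rho_k$ of $F_k$ is discrete and faithful on $\iota_k(\Gamma)$. Suppose a nonelementary subgroup has relatively compact image. Taking powers, we find noncommuting hyperbolic elements $\alpha,\beta$ with $\rho(\alpha)$ and $\rho(\beta)$ in an open Zassenhaus neighborhood of the identity \cite[Chapter VIII]{Rag}. Then for large $k$, the elements $\iota_k(\alpha)$ and $\iota_k(\beta)$ generate a nilpotent subgroup of $\sPSL(2,\R)$, so they commute. In the limit $\alpha$ and $\beta$ commute, a contradiction.
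\end{proof}

Next we compare two surfaces in a cusp. Let $\gamma$ generate a maximal parabolic subgroup. Conjugate $\iota$ and $\iota'$ so that $\gamma$ acts by $z\mapsto z+1$ in both. In a horoball, the coordinate on each surface may still be changed by a complex translation.

\begin{Lemma}\label{cusp}
Suppose that $F$ and $F'$ have the same holonomy. After translating the two coordinates, and replacing $F'$ by $-F'$ if necessary when $n$ is even, we have as $t\to\infty$
\[u=O(t^{-3/2}),\qquad u'=O(t^{-3/2}),\qquad g(z,z)=1+O(t^{-3/2}).\]
The estimates on $u$ and $u'$ hold for all derivatives, measured in the metric $|dz|^2/t^2$.
\end{Lemma}

\begin{proof}
\emph{The Toda fields.} The differential $q$ decays exponentially in $t$. Any limit of $u$ under renormalization into the cusp is therefore a bounded solution for $q=0$. By Theorem \ref{LMthm}, $u\to0$. So \eqref{todau} gives
\[\Delta u=Mu+O(|u|^2+e^{-t}),\qquad(Mu)_r=2c_ru_r-c_{r-2}u_{r-2}-c_{r+2}u_{r+2}.\]
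The operator $M$ preserves the polynomials in $r$ of degree at most $k$, and multiplies the coefficient of $r^k$ by $(k+1)(k+2)$. So its eigenvalues are $2,6,12,\dots$, and the eigenvalue $2$ belongs to the constant vector $\mathbf 1$.

Let $\hat u(t)$ be the mean of $u$ over $s\in\R/\mathbb Z$. The function $u-\hat u$ is bounded and has Euclidean Laplacian $O(t^{-2})$. The Green function of the cylinder decays exponentially on functions of mean zero, so $u-\hat u=O(t^{-2})$. Hence
\[t^2\hat u''=M\hat u+O(|\hat u|^2+t^{-4}).\]
Choose a Euclidean norm in which $M$ is symmetric. Then $t^2|\hat u|''\geq(2-o(1))|\hat u|-Ct^{-4}$ wherever $\hat u\neq 0$. Since $t^2(t^{-3/4})''=\frac{21}{16}t^{-3/4}$, the maximum principle gives $\hat u=O(t^{-3/4})$. The error term is now $O(t^{-3/2})$. The decaying solutions of the linear equation have orders $t^{-1},t^{-2},\dots$, so variation of constants gives $u=b\,\mathbf 1/t+O(t^{-3/2})$ for some $b\in\R$.

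Using the coordinate $z+ic$ in place of $z$ adds $2\log(1+c/t)$ to each $u_r$. Taking $c=-b/2$, we get $u=O(t^{-3/2})$. Interior estimates give the same bound for the derivatives. Treat $u'$ in the same way. The forms $\theta_j$ are determined by $d\log a_r$, as in \eqref{holo}. So, in the notation of Example \ref{fuchs}, both $A$ and $A'$ are of the form
\begin{equation}\label{Acusp}
\frac{N\,ds+H\,dt+O(t^{-3/2})}{t}.
\end{equation}

\smallskip
\emph{The frames.} Write $g(z)=g(z,z)$. We have $F(z+1)=PF(z)$ and $F'(z+1)=P'F'(z)$, where $P$ and $P'$ are lifts of $\rho(\gamma)$. By \eqref{Acusp}, the matrices $F^{-1}PF$ and $F'^{-1}P'F'$ are close to the identity, with logarithms $(N+O(t^{-3/2}))/t$. In particular $P=P'$. So $g$ is periodic and intertwines the two logarithms, which gives $[N,g]=O(t^{-3/2}\|g\|)$.

The centralizer of $N$ in $\mathrm{End}(V)$ is spanned by the powers of $N$. Project onto it along an $\mathrm{ad}_H$-invariant complement. Then
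\[g(it)=\sum_{k=0}^{n-1}h_k(t)N^k+O(t^{-3/2}|h|).\]
By \eqref{dg} and \eqref{Acusp}, $t\p_tg=-[H,g]+O(t^{-3/2}\|g\|)$. Since $[H,N^k]=kN^k$,
\[t\,h_k'=-k\,h_k+O(t^{-3/2}|h|).\]
Gronwall's inequality shows that $h$ is bounded. Integrating each equation gives real constants $b_0,b_1$ with
\[g(it)=b_0+b_1N/t+O(t^{-3/2}).\]
Since $\det g=1$, we have $b_0^n=1$, and changing the sign of $F'$ if necessary gives $b_0=1$. Also $F(it)^{-1}F(it-b_1)=1-b_1N/t+O(t^{-2})$, so a real translation of the first coordinate removes $b_1$. The estimate extends to all $s$ by \eqref{dg}, \eqref{Acusp} and periodicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive} when $\Gamma$ has cusps]
When $n$ is even, the sign of $F'$ does not affect the minors. Let $Y$ be the set of $y\in\HH$ such that $\sm_r(x,y)>0$ for all $x$ and $r$. It is closed by Lemma \ref{hurwitz}. We show that it is nonempty and open.

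Let $g^F$ and $g^{F'}$ be the transition matrices of $(F,F)$ and $(F',F')$. By Lemmas \ref{filling} and \ref{uniform}, their values $h$ satisfy
\begin{equation}\label{interior}
\sm_r(h)\geq c\,\|\wedge^rh\|\qquad(r\in\Rr)
\end{equation}
for a uniform $c>0$. If $h$ satisfies \eqref{interior}, then $\sm_r(h_0h)>0$ for all $h_0$ in a neighborhood of the identity which depends only on $c$. For $z$ deep in a cusp, $g(x,z)=g(z,z)\,g^F(x,z)$, and $g(z,z)$ is close to the identity by Lemma \ref{cusp}. So $z\in Y$.

Now let $y\in Y$. Moving $y$ multiplies $g(x,y)$ on the left by a matrix independent of $x$. So to see that $Y$ is open, it suffices to prove \eqref{interior} for $h=g(x,y)$, uniformly in $x$. By Lemma \ref{cusp} and equivariance, for each $x$ there is a point $y_1$ such that $g(x,y_1)$ lies in a fixed compact subset of $\sSL(V)$. We have
\[g(x,y)=g^{F'}(y_1,y)\,g(x,y_1).\]
Let $\omega_r(h)$ be the exterior product of the first $r$ rows of $h$, so that $\omega_r(LDU)=\sm_r\cdot\omega_r(U)$. Using Lemma \ref{uniform}(1) for the first inequality, we obtain, up to uniform constants,
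\[\sm_r(x,y)\gtrsim|\omega_r(g(x,y))|\gtrsim|\omega_r(g^{F'}(y_1,y))|\geq\sm_r(g^{F'}(y_1,y))\gtrsim\|\wedge^rg^{F'}(y_1,y)\|\gtrsim\|\wedge^rg(x,y)\|.\]
Hence $Y=\HH$.
\end{proof}

\section{Points of contact and the proof of Theorem \ref{main}}\label{secproof}

Throughout this section, $(\iota,q,F)$ and $(\iota',q',F')$ have the same holonomy $\rho$. By Proposition \ref{positive}, both $(F,F')$ and $(F',F)$ are positive pairs. So Theorem \ref{contact} gives
\begin{equation}\label{both}
\sm_r(g)\geq1\qquad\text{and}\qquad\sm_r(g^{-1})\geq1\qquad(r\in\Rr).
\end{equation}

\begin{Proposition}\label{conclude}
If equality holds somewhere in one of the inequalities \eqref{both}, then $(\iota,q)=(\iota',q')$ in $\Qq_n(\Gamma)$.
\end{Proposition}

\begin{proof}
By Theorem \ref{contact}, the harmonic maps satisfy $f=f'\circ\varphi$ for some $\varphi\in\sPSL(2,\R)$. Changing the representative $(\iota',q')$, we may assume $f=f'$. Then $q=q'$, and $\iota(\gamma)\iota'(\gamma)^{-1}$ lies in the group
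\[G=\{m\in\sPSL(2,\R)\ |\ f\circ m=f\}\]
for every $\gamma\in\Gamma$. It remains to show that $G$ is trivial.

The group $G$ is discrete because $f$ is an immersion, and it is normalized by the lattice $\iota(\Gamma)$. If it is nontrivial, it is therefore nonelementary. Its normalizer is then discrete, and contains $\iota(\Gamma)$ with finite index. So $\iota^{-1}(G)$ is a nonelementary subgroup of $\Gamma$, and its image under $\rho$ fixes the point $f(i)$. If $\Gamma$ is cocompact, this is impossible because $\rho$ is discrete and faithful. Otherwise it contradicts Lemma \ref{filling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disjoint}]
If $f(x)=f'(y)$, then $g(x,y)$ is orthogonal, so $\sm_r(x,y)\leq1$. Apply Proposition \ref{conclude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (1)]
Use the coordinates of Lemma \ref{cusp} in a horoball. Rescale both coordinates around a point $z=s+it$ by the factor $t$. As $t\to\infty$, the transition matrix converges smoothly to that of $(F_0,F_0)$. For that pair, $\lambda_r(z,\cdot)$ has a nondegenerate minimum at $w=z$, by Step 2 of the proof of Theorem \ref{contact}. So we can fix $\delta>0$ and $t_0$ such that, for $t\geq t_0$, both minima in
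\[\Psi_r(z)=\min_{|w-z|\leq\delta t}\log\sm_r\big(g(z,w)\big)+\min_{|w-z|\leq\delta t}\log\sm_r\big(g(z,w)^{-1}\big)\]
are attained at unique nondegenerate interior points. The functions $\Psi_r$ are smooth and periodic in $s$, and they are nonnegative by \eqref{both}.

Take $w=z$ in both terms. The parts which are linear in $g(z,z)-1$ cancel, so Lemma \ref{cusp} gives
\begin{equation}\label{upper}
\Psi_r=O(t^{-3}).
\end{equation}
Now apply Lemma \ref{basic} to each of the two minima. At the point where the minimum for the level $r$ is attained, the function at any other level in $\Rr$ is at least its own minimum. Hence
\begin{equation}\label{super}
\Delta\Psi_r\leq c_re^{u_r}(\sC\Psi)_r\qquad(r\in\Rr).
\end{equation}

We show that a positive solution of \eqref{super} cannot decay as fast as \eqref{upper}. Let $v_r=r(n^2-r^2)$. This agrees with our conventions at $r=-1,0,n$, and
\[(\sC v)_r=24r,\qquad c_r(\sC v)_r=6v_r.\]
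Set $\beta_r=v_rt^{-5/2}$, so that $\Delta\beta_r=\frac{35}4\beta_r$. Since $u\to0$, after increasing $t_0$ we have $\Delta\beta_r\geq c_re^{u_r}(\sC\beta)_r$ for $t\geq t_0$.

Suppose that no $\Psi_r$ has a zero. Choose $\epsilon>0$ such that $\chi=\Psi-\epsilon\beta$ is nonnegative on $t=t_0$. Then $\chi$ satisfies \eqref{super} and tends to $0$ as $t\to\infty$. By \eqref{upper}, it is negative for large $t$. So $\chi_r(z)/v_r$ attains a negative minimum $\mu$, over all $r\in\Rr$ and all $z$, at some point with $t>t_0$. At this point $\chi-\mu v$ is nonnegative on $\Rr$ and vanishes at $r$, so $(\sC\chi)_r\leq\mu(\sC v)_r$. Therefore
\[0\leq\Delta\chi_r\leq c_re^{u_r}\cdot24r\mu<0,\]
a contradiction. So some $\Psi_r$ has a zero, and Proposition \ref{conclude} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, cases (2) and (3)]
By case (1), we may assume that $\Gamma$ is cocompact. Choose $\gamma\in\Gamma$ acting as a rotation by the angle $2\pi/k$, where $k\geq n$ in case (2) and $k=2$ in case (3). The angle is the same for $\iota$ and $\iota'$. Let $x$ and $y$ be the fixed points of $\iota(\gamma)$ and $\iota'(\gamma)$, and write $g=g(x,y)$. Define $\tau\in\sT$ by $\tau e_j=e^{2\pi ij/k}e_j$. By \eqref{equiv},
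\[\tau^{-1}g\tau=\pm g.\]
The negative sign would give $\tau^{-1}D_n\tau=-D_n$, by uniqueness of the factorization $g=LDU$. This is impossible, because $\det D_n>0$ forces the diagonal entries of $D_n$ in the basis $(e_j)$ to be nonzero. So $g$ commutes with $\tau$.

In case (2) the eigenvalues of $\tau$ are distinct, so $g$ is diagonal in the basis $(e_j)$. Then $\sm_r(g)\,\sm_r(g^{-1})=1$, and equality holds in \eqref{both}.

In case (3), $\tau$ is an orthogonal complex structure on $V$. It commutes with the diagonal part of \eqref{conn} and, since $n$ is even, anticommutes with the rest. Thus $A^T\tau+\tau A=0$, and $(F^{T})^{-1}\tau F^{-1}$ is a constant symplectic form. It is $\rho$-invariant by \eqref{equiv}. The same holds for $F'$. The commutant of $\rho$ consists of scalars, so the two forms are proportional, which means that $g^T\tau g$ is a multiple of $\tau$. Since $g$ commutes with $\tau$ and $\det g=1$, we get $g^Tg=1$. Hence $\sm_r(g)\leq1$, and equality holds in \eqref{both}.

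In both cases, Proposition \ref{conclude} completes the proof.
\end{proof}

\begin{thebibliography}{CTW}
\bibitem[AC]{AC} D. Alessandrini and B. Collier, \emph{The geometry of maximal components of the $\mathsf{PSp}(4,\R)$ character variety}, Geom. Topol. 23 (2019).
\bibitem[ALS]{ALS} D. Alessandrini, G.-S. Lee and F. Schaffhauser, \emph{Hitchin components for orbifolds}, J. Eur. Math. Soc. 25 (2023); arXiv:1811.05366.
\bibitem[Bar]{Bar} D. Baraglia, \emph{Cyclic Higgs bundles and the affine Toda equations}, Geom. Dedicata 174 (2015).
\bibitem[BH]{BH} Y. Benoist and D. Hulin, \emph{Cubic differentials and finite volume convex projective surfaces}, Geom. Topol. 17 (2013).
\bibitem[BPS]{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).
\bibitem[BDL]{BDL} S. Bronstein, C. Davalo and Q. Li, \emph{Anosov representations from cyclic Higgs bundles}, arXiv:2611.14302.
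\bibitem[BK]{BK} D. Burns and S. Krantz, \emph{Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary}, J. Amer. Math. Soc. 7 (1994).
\bibitem[Col]{Col} B. Collier, \emph{Maximal $\sSp(4,\R)$ surface group representations, minimal immersions and cyclic surfaces}, Geom. Dedicata 180 (2016).
\bibitem[CTT]{CTT} B. Collier, N. Tholozan and J. Toulisse, \emph{The geometry of maximal representations of surface groups into $\sSO_0(2,n)$}, Duke Math. J. 168 (2019).
\bibitem[CTW]{CTW} B. Collier, J. Toulisse and R. Wentworth, \emph{Higgs bundle, isomonodromic leaves and minimal surfaces}, arXiv:2512.07152.
\bibitem[DL]{DL} S. Dai and Q. Li, \emph{On cyclic Higgs bundles}, Math. Ann. 376 (2020); arXiv:1710.10725.
\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).
\bibitem[Hei]{Hei} M. Heins, \emph{On a class of conformal metrics}, Nagoya Math. J. 21 (1962).
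\bibitem[Hit]{Hit} N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).
\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. I}, Interscience, 1963.
\bibitem[L06]{Lab06} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).
\bibitem[L08]{Lab08} F. Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\bibitem[L17]{Lab17} F. Labourie, \emph{Cyclic surfaces and Hitchin components in rank 2}, Ann. of Math. 185 (2017).
\bibitem[LM]{LM} Q. Li and T. Mochizuki, \emph{Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces}, arXiv:2010.05401.
\bibitem[LZ]{LZ} Q. Li and J. Zhang, \emph{Infinitesimal rigidity of cyclic surfaces and alternating surfaces}, arXiv:2605.10554.
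\bibitem[Mar]{Mar} V. Markovi\'c, \emph{Non-uniqueness of minimal surfaces in a product of closed Riemann surfaces}, Geom. Funct. Anal. 32 (2022).
\bibitem[Nie]{Nie} X. Nie, \emph{Cyclic Higgs bundles and minimal surfaces in pseudo-hyperbolic spaces}, arXiv:2206.13357.
\bibitem[Rag]{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem[SS]{SS} N. Sagman and P. Smillie, \emph{Unstable minimal surfaces in symmetric spaces of non-compact type}, arXiv:2208.04885.
\bibitem[Vek]{Vek} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.
\end{thebibliography}
\end{document}
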